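\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
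\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf A Kodaira embedding theorem\\ for super Grassmannians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a compact complex supermanifold embeds in a super
Grassmannian if and only if its reduced manifold is projective. The
proof uses points with values in a bundle of Grassmann algebras. It
also gives the resolution property for all smooth supervarieties and
a finite flat split cover of supermoduli space.
\end{abstract}

\section{Introduction}

Projective superspace is a much less universal ambient space than
its classical counterpart. By the theorem of LeBrun, Poon and Wells
\cite{LPW}, a compact complex supermanifold $X$ embeds in some
$\PP^{a|b}$ exactly when a positive line bundle on its reduced
manifold $X_0$ extends to $X$. Such extensions are obstructed, and it
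has been known since the 1980s that most super Grassmannians admit no
projective embedding (\cite{PS,Manin}).

\medskip

This suggests using the super Grassmannians themselves as ambient
spaces, and leads to the following problem: \emph{does every compact
complex supermanifold with projective reduced manifold embed in a
super Grassmannian?} Cacciatori, Noja and Re \cite{CNR} gave a
positive answer for the non-projected supermanifolds of dimension
$2|2$ over $\PP^2$, by means of symmetric powers of the tangent
sheaf. They also showed that the $\Pi$-projective spaces do not
suffice. The general case is left open there, and we know of no later
solution. The difficulty is that an embedding requires a vector
bundle with many sections, while the bundles that an arbitrary $X$
visibly carries, those built from its tangent sheaf, need have no
positivity.

\medskip

In this paper we answer the question in the affirmative, in all
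dimensions. If $X$ has dimension $m|n$ with $m\geq1$, the embedding
can be given by a bundle of rank $2^{m-1}|2^{m-1}$, whatever the
value of $n$. The result follows from a structure theorem: $X$ is the
image of a \emph{split} supermanifold under a submersion with purely
odd fibres. Line bundles on $X_0$ extend to this cover, and their
direct images are the vector bundles we need. In the algebraic
category the cover exists for every smooth separated supervariety,
projective or not.

\medskip

Our method comes from the local functor of points, studied by
Balduzzi, Carmeli and Fioresi \cite{BCF} after Weil, Schwarz and
Voronov. There a supermanifold is described by its points with values
in finite dimensional local superalgebras $A$, and the transitivity
theorem identifies the first order extensions of an $A$-point with
the derivations along it. We let $A$ vary in a bundle of Grassmann
algebras over $X_0$, and we enlarge this bundle by one odd generator
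at a time. Each enlargement is a linear problem, which has a global
solution once the new generator is twisted by a sufficiently positive
line bundle.

\medskip

A known instance of such a cover is the presentation of
$\Pi$-projective space as a quotient of a projective superspace (see
\cite{Kwok}). The use of finite flat covers to produce vector bundles
is borrowed from the theory of stacks (\cite{KV,Gross}). We also
adapt two classical arguments: Serre's general position argument for
sections of a vector bundle, and Grothendieck's embedding of the
Hilbert scheme of points in a Grassmannian.

\medskip

Here is the plan of the paper.

\medskip

In section \ref{sec:basic} we fix the terminology and prove two
elementary lemmas.

\medskip

In section \ref{sec:points} we introduce points with values in a
bundle of Grassmann algebras, and we establish the form of
transitivity that we need.

\medskip

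In section \ref{sec:main} we construct the split cover and prove the
embedding theorem. Both hold for singular superschemes that are
locally split. We show by an example over $\PP^3$ that the embedding
theorem fails without this hypothesis.

\medskip

In section \ref{sec:appl} we prove that every coherent sheaf on a
smooth supervariety is a quotient of a vector bundle, and that the
moduli stack of stable supercurves has a finite flat cover by a split
projective supermanifold.

\section{Basic definitions}\label{sec:basic}

For the foundations we refer to \cite{Manin,BHP}.

\medskip

The ground field $\KK$ is algebraically closed, of characteristic
different from $2$. Superschemes are separated and of finite type
over $\KK$, and $X$ always denotes a connected one. Superscripts $+$
and $-$ indicate even and odd parts. A \emph{vector bundle} is a
locally free sheaf of finite rank $r|s$.

Let $\cJ\subset\cO_X$ be the ideal generated by the odd functions. It
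is nilpotent. The ordinary scheme $X_0=(|X|,\cO_X/\cJ)$ is the
\emph{bosonic truncation} of $X$; for a supermanifold it is the
reduced manifold. We regard $F_X=\cJ/\cJ^2$ as an ordinary coherent
sheaf on $X_0$.

\begin{definition}
A superscheme is \emph{split} if it has the form $\Spec\Lambda V$,
where $V$ is a vector bundle on an ordinary scheme and $\Lambda V$ is
its exterior algebra, with $V$ odd. It is \emph{locally split} if it
is covered by split open subsets. A \emph{smooth supervariety} is a
locally split superscheme with smooth bosonic truncation.
\end{definition}

If $X$ is locally split, then $F_X$ is a vector bundle and the
$\cJ$-adic graded algebra $\gr\cO_X$ is $\Lambda F_X$.

\begin{definition}
A morphism $p\colon Y\to X$ is a \emph{finite flat cover} if it is
finite and surjective and $p_*\cO_Y$ is locally free. It is an
\emph{odd fibration} of relative dimension $0|s$ if, locally on $X$,
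it is the projection $X\times\Spec\Lambda(\eta_1,\dots,\eta_s)\to X$.
\end{definition}

An odd fibration is a homeomorphism and a finite flat cover. For
$s\geq1$ the rank of $p_*\cO_Y$ is $2^{s-1}|2^{s-1}$.

\begin{example}[Super Grassmannians]
Let $W$ be a finite dimensional super vector space. Morphisms from
$X$ to the super Grassmannian $\Gr(r|s;W)$ correspond to locally free
quotients of $W\otimes\cO_X$ of rank $r|s$. The super Grassmannian is
a smooth supervariety with bosonic truncation
$\Gr(r;W^+)\times\Gr(s;W^-)$ (see \cite[ch.~4]{Manin}). Rank $1|0$
gives the projective superspaces $\PP^{a|b}$.
\end{example}

By an \emph{embedding} we mean a closed immersion. A superscheme is
\emph{projective} if it embeds in some $\PP^{a|b}$.

\begin{lemma}\label{lem:splitproj}
If $V$ is a vector bundle on a projective scheme $Z$, then
$\Spec\Lambda V$ is projective.
\end{lemma}

\begin{proof}
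Choose a very ample $L$ such that $V\otimes L$ is globally generated.
Bases $(t_i)$ of $H^0(Z,L)$ and $(\tau_j)$ of $H^0(Z,V\otimes L)$ are
even and odd sections of the line bundle $\Lambda V\otimes L$, and
they define a morphism to a projective superspace. On the affine set
where $t_l\neq0$, the ratios $t_i/t_l$ generate the functions on $Z$
as an algebra, and the ratios $\tau_j/t_l$ generate $V$ as a module.
Together they generate $\Lambda V$, so the morphism is an embedding.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $p\colon Y\to X$ be a morphism of locally split superschemes.
Suppose that $p_0\colon Y_0\to X_0$ is a finite flat cover, and that
$p_0^*F_X\to F_Y$ is injective on every fibre, with cokernel of rank
$s$. Then $p$ is a finite flat cover. If $p_0$ is an isomorphism,
then $p$ is an odd fibration of relative dimension $0|s$.
\end{lemma}

\begin{proof}
The statement is local on $X$. Since $p_0$ is finite, a vector bundle
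of constant rank on $Y_0$ is trivial over the preimage of a small
neighbourhood of any point of $X$. We may therefore assume that $X$
and $Y$ are affine, that $\cO(Y_0)$ has a basis $b_1,\dots,b_d$ over
$\cO(X_0)$, and that a basis of $F_X$ is completed by
$\eta_1,\dots,\eta_s$ to a basis of $F_Y$. The products $b_i\eta^I$,
with $I\subseteq\{1,\dots,s\}$, then form a homogeneous basis of
$\gr\cO(Y)$ over $\gr\cO(X)$.

Lift the $b_i$ to even functions and the $\eta_j$ to odd functions on
$Y$. We obtain a map of filtered modules
\[
  \bigoplus_{i,I}\cO(X)\,b_i\eta^I\longrightarrow\cO(Y),
\]
where $b_i\eta^I$ is placed in degree $|I|$. It is an isomorphism on
the associated graded modules. The filtrations are finite, so it is
an isomorphism. For the last assertion take $d=1$ and $b_1=1$.
\end{proof}

An ordinary scheme $Z$ is \emph{divisorial} if the sets $\{t\neq0\}$,
where $t$ runs over the global sections of all line bundles on $Z$,
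form a basis of its topology. Quasi-projective schemes and smooth
separated schemes are divisorial, and on a divisorial scheme every
coherent sheaf is a quotient of a finite sum of line bundles
(\cite[exp.~II, \S~2.2]{SGA6}).

\begin{remark}\label{rem:analytic}
We shall also treat compact complex supermanifolds $X$ with $X_0$
projective. These are locally split by definition, and we do not
assume that they are algebraic. In this setting all sheaves and
morphisms are holomorphic. Lemma \ref{lem:flat} is needed only when
$p_0$ is the identity, and its proof then applies to the stalks. The
only additional input is that coherent analytic sheaves on $X_0$ and
their sections are algebraic \cite{GAGA}.
\end{remark}

\section{Bundles of Grassmann algebras and $\cA$-points}
\label{sec:points}

For a finite dimensional local superalgebra $A$, an $A$-point of $X$
near $z$ is a superalgebra map $\cO_{X,z}\to A$ (see
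\cite[\S~3]{BCF}). In this section we consider families of such
points, one near each $z\in X_0$, in which the algebra depends on $z$
as well. We write $F=F_X$.

\begin{definition}
Let $V$ be a vector bundle on $X_0$, let $\cA=\Lambda V$, and let
$\cA_{>0}$ be the ideal generated by $V$. An \emph{$\cA$-point} of
$X$ is a morphism of sheaves of $\KK$-superalgebras
\[
  x\colon\cO_X\longrightarrow\cA
\]
whose reduction modulo $\cA_{>0}$ is the projection
$\cO_X\to\cO_{X_0}$. Its \emph{linear part} is the induced
$\cO_{X_0}$-linear map
\[
  \ell(x)\colon F=\cJ/\cJ^2\longrightarrow\cA_{>0}/\cA_{>0}^2=V.
\]
We call $x$ \emph{regular} if $\ell(x)$ is injective on every fibre.
\end{definition}

\begin{observation}\label{obs:regular}
An $\cA$-point is the same thing as a morphism
$p\colon\Spec\cA\to X$ inducing the identity of $X_0$. If $X$ is
locally split and $x$ is regular, lemma \ref{lem:flat} shows that $p$
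is an odd fibration of relative dimension
$0|(\operatorname{rk}V-\operatorname{rk}F)$.
\end{observation}

For $V=0$ there is exactly one $\cA$-point, the projection
$\cO_X\to\cO_{X_0}$, which we call the \emph{trivial point}. We want
to pass from it to a regular point. We shall use the sheaf version of
the $x_A$-derivations of \cite[\S~5]{BCF}.

\begin{definition}
Let $x$ be an $\cA$-point. We denote by $\cD_x$ the sheaf of
\emph{odd $x$-derivations}, that is, of odd $\KK$-linear maps
$D\colon\cO_X\to\cA$ such that
\begin{equation}\label{eq:leibniz}
  D(fg)=D(f)\,x(g)+(-1)^{|f|}x(f)\,D(g)
\end{equation}
for homogeneous $f$ of parity $|f|$. The \emph{symbol} of $D$ is the
section $\sigma(D)$ of $F^\vee$ given by
\[
  \sigma(D)(f\bmod\cJ^2)=D(f)\bmod\cA_{>0},\qquad f\in\cJ.
\]
\end{definition}

The symbol is well defined and $\cO_{X_0}$-linear by
\eqref{eq:leibniz}, because $x(\cJ)\subseteq\cA_{>0}$. The structure
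sheaf $\cO_X$ is in general not an $\cO_{X_0}$-module. However $\cA$
is one, and hence so is $\cD_x$. This allows us to twist $\cD_x$ by
line bundles that do not extend to $X$.

\begin{lemma}\label{lem:symbol}
The $\cO_{X_0}$-module $\cD_x$ is coherent. If $X$ is locally split,
then $\sigma\colon\cD_x\to F^\vee$ is surjective.
\end{lemma}

\begin{proof}
With $p$ as in observation \ref{obs:regular}, $\cD_x$ is the odd part
of $\sHom_\cA(p^*\Omega_X,\cA)$. This sheaf is coherent over $\cA$,
and $\cA$ is coherent over $\cO_{X_0}$. On an open set $U$ where
$\cO_X\cong\cO_{U_0}\otimes\Lambda(\theta_1,\dots,\theta_n)$, the
maps $x\circ\partial/\partial\theta_a$ are odd $x$-derivations. Their
symbols form the basis of $F^\vee$ dual to the $\theta_a$.
\end{proof}

The next proposition is the counterpart of the transitivity theorem
of \cite[\S~5]{BCF} in which the second algebra has a single odd
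generator, twisted by a line bundle.

\begin{proposition}[Transitivity]\label{prop:trans}
Let $x$ be a $\Lambda V$-point of $X$, let $N$ be a line bundle on
$X_0$, and let $D\in H^0(X_0,N\otimes\cD_x)$. Then there is a
$\Lambda(V\oplus N)$-point $x'$ with linear part
\[
  \ell(x')=\big(\ell(x),\sigma(D)\big)\colon F\longrightarrow V\oplus N.
\]
\end{proposition}

\begin{proof}
Let $\eta$ be a local generator of $N$ and write
$D=\eta\otimes D_\eta$. We view $\eta$ as an odd section of
$\Lambda(V\oplus N)$ and put
\begin{equation}\label{eq:step}
  x'(f)=x(f)+\eta\,D_\eta(f).
\end{equation}
This does not depend on the choice of $\eta$, so it is globally
defined. It preserves parity because $\eta$ and $D_\eta$ are both
odd. Since $\eta^2=0$,
\[
  x'(f)\,x'(g)=x(fg)+\eta\big(D_\eta(f)\,x(g)
  +(-1)^{|f|}x(f)\,D_\eta(g)\big)=x'(fg).
\]
Reducing \eqref{eq:step} modulo the ideal generated by $V\oplus N$
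shows that $x'$ is a $\Lambda(V\oplus N)$-point. Reducing it modulo
the square of this ideal gives $\ell(x')$.
\end{proof}

\section{The split cover and the Grassmannian embedding}
\label{sec:main}

We state the three main results together, and prove them afterwards.

\begin{theorem}[Split cover]\label{thm:cover}
Let $X$ be a locally split superscheme.\\
1. If $X_0$ is divisorial, there is an odd fibration $Y\to X$ with
$Y$ split. In particular this holds for every smooth supervariety.\\
2. If $X_0$ is projective of dimension $m$, there is such a fibration
of relative dimension $0|m$, and $Y$ is projective.\\
Statement 2 also holds for compact complex supermanifolds.
\end{theorem}

\begin{theorem}[Embedding]\label{thm:main}
Let $X$ be a compact complex supermanifold, or a proper locally split
superscheme. Then $X$ embeds in a super Grassmannian if and only if
$X_0$ is projective. In that case, if $m=\dim X_0\geq1$, there is an
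embedding
\[
  X\longrightarrow\Gr\big(2^{m-1}|2^{m-1};W\big)
\]
for some finite dimensional super vector space $W$.
\end{theorem}

For arbitrary singularities we have the following criterion.

\begin{theorem}\label{thm:criterion}
A proper superscheme embeds in a super Grassmannian if and only if it
has a finite flat cover by a projective superscheme.
\end{theorem}

\begin{observation}
An ordinary proper scheme with a finite flat projective cover is
itself projective, because the norm of an ample line bundle is ample.
This argument does not apply to odd fibrations. The determinant of a
bundle $E$ has to be replaced by its Berezinian, which restricts to
$\det E^+\otimes(\det E^-)^{-1}$ on $X_0$, so that the positivity of
the two parts cancels. The bundle $E$ itself retains it.
\end{observation}

\begin{proof}[Proof of theorem \ref{thm:cover}]
Let $n$ be the rank of $F$. By observation \ref{obs:regular} it is
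enough to construct a regular $\Lambda V$-point, with $V$ of rank
$m+n$ in case 2. The projectivity of $Y$ in case 2 then follows from
lemma \ref{lem:splitproj}. In both cases we start from the trivial
point and apply proposition \ref{prop:trans} repeatedly. Each step
adds a component to the linear part and leaves the earlier components
unchanged.

\medskip

1. Cover $X_0$ by finitely many sets $U_i=\{t_i\neq0\}$, where $t_i$
is a global section of a line bundle $L_i$, such that $\cO_X$ is
isomorphic over $U_i$ to
$\cO_{U_i}\otimes\Lambda(\theta_{i1},\dots,\theta_{in})$. We make one
step for each pair $(i,a)$ with $1\leq a\leq n$.

Let $x$ be the point obtained before the step $(i,a)$. Then
$x\circ\partial/\partial\theta_{ia}$ is a section over $U_i$ of the
coherent sheaf $\cD_x$. For $e$ large, its product with $t_i^e$
extends to a global section $D$ of $L_i^e\otimes\cD_x$
(\cite[II, lemma~5.14]{Hartshorne}). We apply proposition
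\ref{prop:trans} with $N=L_i^e$ and this $D$. Over $U_i$ the new
component of the linear part is $t_i^e\,\theta_{ia}^\vee$, where
$(\theta_{ia}^\vee)_a$ is the dual basis.

After all the steps, the $n$ components indexed by $(i,1),\dots,(i,n)$
are jointly injective on each fibre over $U_i$. The resulting point
is therefore regular.

\medskip

2. For a point $x$ and an integer $c\geq1$, let
$K_c(x)\subseteq X_0$ be the closed set where the kernel of $\ell(x)$
on the fibre has dimension at least $c$. We construct
$\Lambda V_j$-points $x_j$, with $V_j$ of rank $j$, such that
\begin{equation}\label{eq:dim}
  \dim K_c(x_j)\leq m+n-j-c\qquad\text{for all }c\geq1.
\end{equation}
Here the empty set has dimension $-\infty$. The trivial point $x_0$
satisfies \eqref{eq:dim}, since $K_c(x_0)$ is $X_0$ for $c\leq n$ and
is empty for $c>n$.

Suppose that $x_j$ is given, and put
$S_c=K_c(x_j)\setminus K_{c+1}(x_j)$. Choose a closed point in every
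irreducible component of every $S_c$. Let $L$ be ample on $X_0$, and
choose $e$ such that $L^e\otimes\cD_{x_j}$ is globally generated. By
lemma \ref{lem:symbol}, for each chosen point $z$, the global
sections $D$ such that $\sigma(D)(z)$ vanishes on
$\ker\ell(x_j)(z)$ form a proper linear subspace. As $\KK$ is
infinite, some $D$ lies outside all these finitely many subspaces.
Let $x_{j+1}$ be the point given by proposition \ref{prop:trans} with
$N=L^e$ and this $D$.

On $S_c$, with its reduced structure, the kernels of $\ell(x_j)$ form
a vector bundle of rank $c$. The set $S'_c\subseteq S_c$ where
$\sigma(D)$ vanishes on this bundle is closed and contains no
irreducible component of $S_c$. Moreover
\[
  K_c(x_{j+1})\subseteq K_{c+1}(x_j)\cup S'_c.
\]
Both sets on the right have dimension at most $m+n-j-c-1$. This
proves \eqref{eq:dim} for $j+1$.

For $j=m+n$ we find that $K_1(x_j)$ is empty, so $x_{m+n}$ is
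regular. The argument uses only coherent sheaves on $X_0$, and by
remark \ref{rem:analytic} it applies to compact complex
supermanifolds as well.
\end{proof}

The other two theorems depend on the following lemma. Geometrically,
it sends a point of $X$ to the linear span of its fibre in a Veronese
embedding of the cover.

\begin{lemma}\label{lem:embed}
Let $X$ be a proper superscheme or a compact complex supermanifold.
Let $p\colon Y\to X$ be a finite flat cover with $Y$ projective, and
let $r|s$ be the rank of $p_*\cO_Y$. Then $X$ embeds in $\Gr(r|s;W)$
for some $W$.
\end{lemma}

\begin{proof}
Fix an embedding $Y\subseteq\PP^{a|b}$. Put $R=r+s$ and $d=2R-1$, and
let $W$ be the space of forms of degree $d$ in the even and odd
homogeneous coordinates. The sheaf $E=p_*\cO_Y(d)$ is a vector bundle
of rank $r|s$, because $\cO_Y(d)$ is trivial over the preimages of
small open subsets of $X$. Restriction of forms gives a map
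$W\otimes\cO_X\to E$.

Let $Z\subseteq X$ be a finite closed subscheme with
$\dim_\KK\cO(Z)\leq2$. We claim that
\begin{equation}\label{eq:onto}
  W\longrightarrow H^0(Z,E|_Z)\quad\text{is surjective.}
\end{equation}
Indeed, $T=Y\times_XZ$ is a finite subscheme of $\PP^{a|b}$ with
$\dim_\KK\cO(T)\leq2R$, and $H^0(Z,E|_Z)=H^0(T,\cO_T(d))$. Choose an
even linear form $t$ with no zero on $T$. Let $P_j\subseteq\cO(T)$ be
the space of restrictions of the functions $w/t^j$, where $w$ is a
form of degree $j$. Then $P_0=\KK$, we have
$P_j\subseteq P_{j+1}=P_1P_j$, and the union of the $P_j$ is
$\cO(T)$. So the $P_j$ increase strictly until they reach $\cO(T)$.
Hence $P_d=\cO(T)$, which is \eqref{eq:onto}.

Taking for $Z$ a single point and using Nakayama's lemma, we see that
$W\otimes\cO_X\to E$ is surjective. It defines a morphism
$\varphi\colon X\to G=\Gr(r|s;W)$.

Now let $\dim_\KK\cO(Z)=2$, and suppose that $\varphi|_Z$ factors
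through a $\KK$-point of $G$, that is, through a quotient $Q$ of $W$.
Then $H^0(Z,E|_Z)=Q\otimes\cO(Z)$, and the image of $W$ is the proper
subspace $Q\otimes1$. This contradicts \eqref{eq:onto}, so no such
factorization exists.

When $Z$ consists of two points, this says that $\varphi$ is
injective on closed points. As $X$ is proper, $\varphi$ is finite.
Next let $Z$ be defined by a graded ideal of codimension one in
$\fm_z$ containing $\fm_z^2$. We find that no such ideal contains the
image of $\fm_{\varphi(z)}$, so that
$\fm_{\varphi(z)}\to\fm_z/\fm_z^2$ is surjective. By Nakayama's lemma
$\fm_{\varphi(z)}\cO_{X,z}=\fm_z$. Since $\cO_{X,z}$ is finite over
$\cO_{G,\varphi(z)}$, the same lemma shows that
$\cO_{G,\varphi(z)}\to\cO_{X,z}$ is surjective. Thus $\varphi$ is an
embedding.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
An embedding of $X$ in a super Grassmannian induces an embedding of
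$X_0$ in a product of two ordinary Grassmannians, so $X_0$ is
projective. Conversely, if $X_0$ is projective, theorem
\ref{thm:cover} gives an odd fibration $Y\to X$ of relative dimension
$0|m$ with $Y$ projective. We conclude by lemma \ref{lem:embed}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:criterion}]
The condition is sufficient by lemma \ref{lem:embed}. Suppose that
$X$ is a closed subscheme of a super Grassmannian $G$. By theorem
\ref{thm:cover} there is an odd fibration $Y\to G$ with $Y$
projective. Then $Y\times_GX$ is closed in $Y$, hence projective, and
it is an odd fibration over $X$.
\end{proof}

We do not claim that the rank in theorem \ref{thm:main} is the
smallest possible. On the other hand, the hypothesis that $X$ is
locally split cannot be omitted.

\begin{proposition}\label{prop:counter}
Let $\KK$ have characteristic zero. There is a proper superscheme $X$
with $X_0=\PP^3$ such that every morphism from $X$ to a super
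Grassmannian is constant on $X_0$.
\end{proposition}

\begin{proof}
We write $\cO$ for $\cO_{\PP^3}$ and put $I=\Omega^2_{\PP^3}$. On the
standard cover, let $u_{ij}=t_i/t_j$ and $\alpha_{ij}=d\log u_{ij}$.
The cocycle $(\alpha_{ij})$ represents a generator $h$ of
$H^1(\PP^3,\Omega^1)$. Glue the trivial square zero extensions
$\cO\oplus I$, from chart $j$ to chart $i$, by
\[
  (f,w)\longmapsto(f,\;w+\alpha_{ij}\wedge df).
\]
(This gluing is modelled on $\Pi$-projective space; compare
\cite{Noja}.) We obtain a square zero extension $\cO'$ of $\cO$ by
$I$. The exact sequence $0\to I\to\cO'^\times\to\cO^\times\to1$ gives
a homomorphism
\[
  \delta\colon\Pic(\PP^3)\longrightarrow H^2(\PP^3,I).
\]
Let $\hat u_{ij}$ be the lift of $u_{ij}$ that equals $(u_{ij},0)$ in
chart $i$. Then
$\hat u_{ij}\hat u_{jk}\hat u_{ik}^{-1}=1+\alpha_{ij}\wedge\alpha_{jk}$.
So $\delta$ sends a generator to $\pm h^2\neq0$, and $\delta$ is
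injective.

Since $I\cong T_{\PP^3}(-4)$, the Euler sequence gives a surjection
$\mu\colon\cO(-3)^4\to I$. Put $F=\cO\oplus\cO(-3)^4$ and define
\[
  \beta\colon F\otimes F\longrightarrow I,\qquad
  \beta\big((a,v)\otimes(a',v')\big)=a\,\mu(v')-a'\mu(v).
\]
This pairing is alternating and surjective. Let $\cO_X^+=\cO'$ and
$\cO_X^-=F$, where $\cO'$ acts on $F$ through $\cO$ and odd sections
are multiplied by $\beta$. Products of three odd sections vanish, so
this is an associative supercommutative algebra. It defines a proper
superscheme $X$ with $\cJ=I\oplus F$ and $X_0=\PP^3$.

Let $E$ be a vector bundle on $X$, and let $E^\pm$ be the two parts
of its restriction to $\PP^3$. On a trivializing affine cover, write
the transition matrices of $E$ in blocks as
$\left(\begin{smallmatrix}A_{ij}&B_{ij}\\C_{ij}&D_{ij}\end{smallmatrix}\right)$.
The diagonal blocks have entries in $\cO'$ and the others have
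entries in $F$. The cocycle condition gives
\begin{align*}
  A_{ik}&=A_{ij}A_{jk}+B_{ij}C_{jk},\\
  B_{ik}&=A_{ij}B_{jk}+B_{ij}D_{jk},\\
  C_{ik}&=C_{ij}A_{jk}+D_{ij}C_{jk}.
\end{align*}
By the last two equations, $B$ and $C$ are $1$-cocycles with values
in $\sHom(E^-,E^+)\otimes F$ and $\sHom(E^+,E^-)\otimes F$. The trace
of their cup product is the $2$-cocycle
$\tau_{ijk}=\tr(A_{ik}^{-1}B_{ij}\otimes C_{jk})$ with values in
$F\otimes F$. Since $I^2=0$, the first equation yields
\[
  \det A_{ij}\,\det A_{jk}\,(\det A_{ik})^{-1}=1-\beta(\tau_{ijk}).
\]
Therefore $\delta(\det E^+)$ lies in the image of
$H^2(\PP^3,F\otimes F)$. This group is zero, because $F\otimes F$ is
a sum of line bundles. Hence $\det E^+$ is trivial. Reversing the
parity of $E$ shows that $\det E^-$ is trivial too.

If $E$ is the pullback of the tautological quotient under a morphism
to $\Gr(r|s;W)$, then $\det E^+\otimes\det E^-$ is the pullback of an
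ample line bundle on $\Gr(r;W^+)\times\Gr(s;W^-)$. As it is trivial,
the morphism is constant on $\PP^3$.
\end{proof}

\section{Applications to vector bundles and supermoduli}
\label{sec:appl}

On a smooth separated scheme, every coherent sheaf is a quotient of a
vector bundle. The classical proof uses the line bundles attached to
divisors, which need not extend from $X_0$ to $X$. The split cover
supplies a substitute for them.

\begin{theorem}[Resolution property]
Let $X$ be a smooth supervariety or, more generally, a locally split
superscheme with $X_0$ divisorial. Then every coherent sheaf on $X$
is a quotient of a vector bundle.
\end{theorem}

\begin{proof}
Let $p\colon Y=\Spec\cA\to X$ be the odd fibration of theorem
\ref{thm:cover}. We descend the property along $p$, as one does for
finite flat covers of schemes (see \cite{Gross}).

Given a coherent sheaf $\cG$ on $X$, consider
$\cG'=\sHom_{\cO_X}(p_*\cO_Y,\cG)$. It is a coherent $\cA$-module,
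hence a coherent $\cO_{X_0}$-module. Since $X_0$ is divisorial, there
is a finite sum $M$ of even and odd line bundles on $X_0$ with a
surjection $M\to\cG'$. This induces a surjection of $\cA$-modules
$\cA\otimes M\to\cG'$.

Evaluation at $1$ is an $\cO_X$-linear map $p_*\cG'\to\cG$. It is
surjective, because $1$ is locally part of a basis of $p_*\cO_Y$.
Thus $\cG$ is a quotient of $p_*(\cA\otimes M)$. Locally this sheaf
is a finite sum of copies of $p_*\cO_Y$ and of its parity shift, so
it is a vector bundle.
\end{proof}

Our second application concerns moduli. Supermoduli space is not
split, and not even projected, in genus $g\geq5$ by Donagi and Witten
\cite{DW}, and in every genus $g\geq3$ by Corr\^ea, Donagi and Noja
\cite{CDN}; see \cite{CN} for the compactification. Passing to a
finite unramified cover does not make it split
(\cite[cor.~2.8]{DW}). We show that a finite flat cover does.

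We use the following result of Kresch and Vistoli (\cite{KV},
together with \cite[thm.~4.4]{Kresch}). If $\mathcal{Z}$ is a smooth
proper Deligne--Mumford stack over $\CC$ with projective coarse
space, then there is a finite flat surjection $Z\to\mathcal{Z}$ from
a smooth projective scheme.

\begin{theorem}\label{thm:stack}
Let $\fX$ be a connected smooth proper Deligne--Mumford superstack
over $\CC$ whose bosonic truncation $\fX_0$ has projective coarse
space. Then $\fX$ has a finite flat cover by a split smooth
projective supervariety.
\end{theorem}

\begin{proof}
Choose a finite flat surjection $q\colon Z\to\fX_0$ with $Z$ smooth,
connected and projective. In place of $\cA$-points we consider
morphisms $p\colon Y=\Spec\Lambda V\to\fX$ extending $q$, where $V$
is a vector bundle on $Z$. Such a morphism has a linear part
$q^*F_\fX\to V$. Let $\cD_p$ be the odd part of
$\sHom(p^*\Omega_\fX,\cO_Y)$. It is coherent on $Z$. Its symbol map
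to $q^*F_\fX^\vee$ is surjective, since $\Omega_\fX$ is locally free.

Proposition \ref{prop:trans} remains valid. Indeed, let $D$ be a
section of $N\otimes\cD_p$, and let $Y'=\Spec\Lambda(V\oplus N)$,
with its projection to $Y$. For an \'etale chart $U\to\fX$, the
superscheme $Y_U=Y\times_\fX U$ is \'etale over $Y$, and the
pullbacks of $\Omega_U$ and of $p^*\Omega_\fX$ to $Y_U$ agree. So
formula \eqref{eq:step} defines a morphism $Y'\times_YY_U\to U$.
These morphisms are functorial in $U$. Applied to an atlas $U$ and to
$U\times_\fX U$, they give a morphism of groupoids, hence a morphism
$Y'\to\fX$ with the required linear part.

The induction in part 2 of the proof of theorem \ref{thm:cover} can
now be carried out on $Z$, with $q^*F_\fX$ in place of $F$. It gives
a morphism $p\colon Y\to\fX$ whose linear part is injective on every
fibre. By lemma \ref{lem:flat}, applied to $Y_U\to U$ for each
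connected chart $U$, the morphism $p$ is a finite flat cover. Finally
$Y$ is split and smooth, and it is projective by lemma
\ref{lem:splitproj}.
\end{proof}

\begin{corollary}
For every genus and all numbers of Neveu--Schwarz and Ramond
punctures, each connected component of the moduli stack of stable
supercurves has a finite flat cover by a split smooth projective
supervariety.
\end{corollary}

\begin{proof}
By \cite[thm.~A]{FKP} this is a smooth proper Deligne--Mumford
superstack over $\CC$. Its bosonic truncation is the stack of stable
curves with a generalized spin structure. The coarse space of the
latter is finite over the coarse moduli space of stable pointed
curves (see \cite{Jarvis}), so it is projective. Theorem
\ref{thm:stack} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCF} L. Balduzzi, C. Carmeli, R. Fioresi, \emph{The local
functors of points of supermanifolds}, Expo. Math. 28 (2010).

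\bibitem{SGA6} P. Berthelot, A. Grothendieck, L. Illusie,
\emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}
(SGA 6), Lecture Notes in Math. 225, Springer, 1971.

\bibitem{BHP} U. Bruzzo, D. Hern\'andez Ruip\'erez, A. Polishchuk,
\emph{Notes on fundamental algebraic supergeometry. Hilbert and
Picard superschemes}, Adv. Math. 415 (2023).

\bibitem{CNR} S. L. Cacciatori, S. Noja, R. Re, \emph{Non projected
Calabi--Yau supermanifolds over $\PP^2$}, Math. Res. Lett. 26 (2019).

\bibitem{CDN} M. Corr\^ea, R. Donagi, S. Noja, \emph{Supermoduli
spaces are non-projected in every genus $g\geq3$}, arXiv:2610.00490.

\bibitem{CN} M. Corr\^ea, S. Noja, \emph{Compactified supermoduli
space is almost never projected}, arXiv:2606.06733.

\bibitem{DW} R. Donagi, E. Witten, \emph{Supermoduli space is not
projected}, Proc. Sympos. Pure Math. 90 (2015); arXiv:1304.7798.

\bibitem{FKP} G. Felder, D. Kazhdan, A. Polishchuk, \emph{The moduli
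space of stable supercurves and its canonical line bundle},
arXiv:2006.13271.

\bibitem{Gross} P. Gross, \emph{Tensor generators on schemes and
stacks}, Algebr. Geom. 4 (2017).

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic geometry},
Springer, 1977.

\bibitem{Jarvis} T. J. Jarvis, \emph{Geometry of the moduli of higher
spin curves}, Internat. J. Math. 11 (2000).

\bibitem{Kresch} A. Kresch, \emph{On the geometry of Deligne--Mumford
stacks}, Proc. Sympos. Pure Math. 80, part 1 (2009).

\bibitem{KV} A. Kresch, A. Vistoli, \emph{On coverings of
Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull.
London Math. Soc. 36 (2004).

\bibitem{Kwok} S. Kwok, \emph{The geometry of $\Pi$-invertible
sheaves}, J. Geom. Phys. 86 (2014).

\bibitem{LPW} C. LeBrun, Y. S. Poon, R. O. Wells, \emph{Projective
embeddings of complex supermanifolds}, Comm. Math. Phys. 126 (1990).

\bibitem{Manin} Yu. I. Manin, \emph{Gauge field theory and complex
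geometry}, Springer, 1988.

\bibitem{Noja} S. Noja, \emph{Supergeometry of $\Pi$-projective
spaces}, J. Geom. Phys. 124 (2018).

\bibitem{PS} I. B. Penkov, I. A. Skornyakov, \emph{Projectivity and
$D$-affinity of flag supermanifolds}, Russian Math. Surveys 40
(1985).

\bibitem{GAGA} J.-P. Serre, \emph{G\'eom\'etrie alg\'ebrique et
g\'eom\'etrie analytique}, Ann. Inst. Fourier 6 (1956).

\end{thebibliography}

\end{document}
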